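\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
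\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Root stacks and adequate moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a stack with an adequate moduli space, locally of the kind produced by geometric invariant theory, satisfies the root stack valuative criterion. In residue characteristic $p$, the criterion holds if and only if every automorphism group $\Z/p\Z$ or $\alpha_p$ of a geometric point can be degenerated to the trivial group, compatibly with diagonalizable automorphisms. No assumption is made on the residue field. We deduce that the criterion fails for a reductive gerbe exactly at the torsion primes, that it holds for quotients of representations of low height, and that in general it is not controlled by the stabilizers of closed points.
\end{abstract}


\section{Introduction}

Let $R$ be a discrete valuation ring, with fraction field $K$, uniformizer $\pi$ and residue field $k$. Let $\cX$ be an algebraic stack with a moduli space $X$, and let $x$ be a $K$-point of $\cX$ whose image in $X$ extends to $R$. In which sense does $x$ itself extend?

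The semistable reduction theorem extends $x$ after a finite extension of $K$, which may also enlarge $k$. For arithmetic purposes one would like to keep both fields. The natural candidate for the source of an extension is then the root stack
$$
\sqrt[n]{\Spec R}=\big[\Spec\big(R[t]/(t^n-\pi)\big)\big/\mu_n\big],
$$
where $n$ may be divisible by the characteristic of $k$. It contains $\Spec K$ as an open substack, and it has a $k$-point. We say that $\cX\to X$ satisfies the \emph{root stack criterion at $p$} if, whenever $k$ has characteristic $p$, every $x$ as above extends to an $X$-morphism $\sqrt[n]{\Spec R}\to\cX$ for some $n$.

Bresciani and Vistoli \cite{BV} established this criterion for the tame stacks of \cite{AOV}, and Mehidi \cite{Mehidi} has proved a converse for stacks with finite inertia. For stacks with infinite stabilizers, the best results known to us are due to Bejleri, Inchiostro and Satriano \cite[Theorems~1.1, 1.3 and~1.4]{BIS}. They prove the criterion for good moduli spaces, and for gerbes under a reductive group whose Weyl group has order prime to $p$. For a stack of finite type over $\Z$, they also prove it for rings $R$ of mixed characteristic, outside an unspecified finite set of primes.

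In characteristic $p$, a good moduli space exists only if the identity components of the stabilizers are of multiplicative type. Most quotients by reductive groups are merely \emph{adequate} moduli spaces in the sense of Alper \cite{Alper14}. The extension of the criterion to these is raised, and left open, in the introduction of \cite{BIS}, where some conditions on the stabilizers of closed points are put forward as apparently necessary. Two questions thus remain:

\begin{enumerate}
\item Which adequate moduli spaces satisfy the root stack criterion at $p$?
\item Is this governed by the stabilizers of the closed points?
\end{enumerate}

Our answer involves only very small group schemes. A \emph{test group} over an algebraically closed field of characteristic $p$ is a group scheme
$$
I=\Z/p\Z\times\Delta\qquad\text{or}\qquad I=\alpha_p\rtimes\Delta,
$$
where $\Delta$ is finite and diagonalizable, and acts on $\alpha_p$ through a character. We write $U\subseteq I$ for the factor $\Z/p\Z$ or $\alpha_p$. We call $\cX$ \emph{$\Theta$-tame at $p$} if every morphism $BI\to\cX$ degenerates, over $\Theta=[\mathbf{A}^1/\gm]$, to a morphism which is trivial on $U$ (see Definition~\ref{def:tame}).

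\begin{theorem}
\label{thm:main}
Let $\cX\to X$ be an adequate moduli space of finite type, with $X$ locally noetherian. Assume that, \'etale locally on $X$, the stack $\cX$ is the quotient of an affine scheme by some $\GL_N$. For a prime $p$, the following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] $\cX\to X$ satisfies the root stack criterion at $p$;
\item[$(ii)$] it does so for the rings $R$ which contain an algebraically closed field of characteristic $p$;
\item[$(iii)$] $\cX$ is $\Theta$-tame at $p$.
\end{enumerate}
\end{theorem}

In particular, the criterion depends only on the geometric fibers of $\cX\to X$, even in mixed characteristic and for imperfect residue fields.

The assumption on the local structure of $\cX$ holds for all quotients by reductive groups in geometric invariant theory, for reductive gerbes, and for good moduli spaces with affine diagonal \cite[Theorem~6.1]{AHR}. We do not remove it here; see \cite[Conjecture~6.15]{AHL} for the expected local structure theorem. Nor do we prescribe the image of the closed point of the root stack, as is done in the last part of \cite[Theorem~1.1]{BIS}.

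Here are the main consequences of Theorem~\ref{thm:main}.

A gerbe under a connected reductive group satisfies the criterion at $p$ if and only if $p$ is not a torsion prime of the group. For gerbes over $\Spec R$, this replaces the condition of \cite{BIS} on the Weyl group by the optimal one. More generally, when all stabilizers are smooth, the second question has a positive answer, and the condition on closed points is explicit (Corollary~\ref{cor:smooth}).

Without smoothness the answer is negative. For every $p$ there is a smooth stack over $\mathbf{F}_p$ with a single closed point, whose stabilizer is $\SL_2$, for which the criterion fails (Example~\ref{ex:frob}). For odd $p$ it satisfies the conditions put forward in \cite{BIS}.

Finally, quotients in geometric invariant theory satisfy the criterion as soon as $p$ exceeds the heights of the given representation and of the adjoint one (Corollary~\ref{cor:height}). For these quotients, this makes \cite[Theorem~1.4]{BIS} effective and extends it to equal characteristic. For hypersurfaces of degree $d\geq2$ in $\mathbf{P}^n$, the condition reads $p>dn$.

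The paper is organized as follows. In section~\ref{sec:prelim} we translate both the criterion and $\Theta$-tameness into linear algebra. The criterion asserts that a certain convex subset of the building of $\GL_N$ over $K$ is non-empty; for this point of view on semistable reduction see Burnol \cite{Burnol}, and Stern and Wewers \cite{SW}. In section~\ref{sec:rational} we prove that, on a $\Theta$-tame stack, the required degenerations exist over every field. This takes the place of Kempf's rationality theorem \cite{Kempf}, which is false over imperfect fields.

Theorem~\ref{thm:main} is proved in section~\ref{sec:main}. The main step is a descent along a wild or inseparable extension of degree $p$. The descent datum is a single operator, and we choose a point of the convex set at which this operator is as small as possible. If the point does not descend, the leading term of the operator defines a morphism $BI\to\cX$, and a degeneration of that morphism leads to a better point. The argument is in the spirit of Langton's \cite{Langton}, and of the shearing of differential equations with nilpotent leading term \cite{BaVa}. Section~\ref{sec:appl} contains the applications.


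\section{$\Theta$-tame stacks and buildings}
\label{sec:prelim}

All algebraic spaces and stacks are quasi-separated. Stabilizers are understood as group schemes.

\subsection{$\Theta$-tameness}
\label{sub:tame}

\begin{definition}
\label{def:tame}
Let $I$ be a test group over an algebraically closed field $\Omega$. A morphism $f:BI\to\cX$ is \emph{contractible} if there is a morphism $\Theta_\Omega\times_\Omega BI\to\cX$ whose restriction to $\{1\}\times BI$ is isomorphic to $f$, and whose restriction to $\{0\}\times BI$ maps $U$ trivially to the stabilizer. The stack $\cX$ is \emph{$\Theta$-tame at $p$} if all such morphisms $f$ are contractible, for all algebraically closed $\Omega$ of characteristic $p$.
\end{definition}

A morphism from $\Theta_\Omega$ to an algebraic space factors through $\Spec\Omega$ \cite[Theorem~6.6]{Alper13}. The same holds for $\Theta_\Omega\times BI$, of which $\Theta_\Omega$ is an fppf cover. Hence $\Theta$-tameness is preserved by base change on $X$, and it can be checked on the geometric fibers of $\cX\to X$.

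We now fix the following notation. Let $S$ be a noetherian ring, let $G=\GL_N$, and let $V$ be a representation of $G$ on a finite free $\Z$-module. Let $W\subseteq V_S$ be a closed $G$-stable subscheme. Every affine $G$-scheme of finite type over $S$ is of this form. Indeed, generators of its ring lie in a subrepresentation of finite type over $\Z$, which is a quotient of a $\Z$-free one \cite[\S\S1.5 and~2.2]{Serre}. We choose a basis $(f_j)$ of $V$ consisting of weight vectors for the diagonal torus, with weights $\chi_j\in\Z^N$. The action of the Lie algebra $\Mat_N$ on $V$ is denoted by a dot.

\begin{definition}
\label{def:datum}
Let $F$ be a field of characteristic $p$ over $S$. A \emph{test datum} for $W$ over $F$ consists of a grading $F^N=\bigoplus_{m\in M}E_m$ by a finite abelian group $M$, a point $w\in W(F)$ of degree $0$ for the induced grading of $V_F$, and a homogeneous endomorphism $\theta$ of $F^N$ with $\theta^p=0$, such that one of the following holds:
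\begin{enumerate}
\item[(a)] $\theta$ has degree $0$ and $(1+\theta)w=w$;
\item[(b)] $\theta\cdot w=0$.
\end{enumerate}
We put $C=\prod_m\GL(E_m)$. The datum is \emph{contractible over $F$} if there is a cocharacter $\lambda$ of $C$, defined over $F$, such that $\lim_{t\to0}\lambda(t)w$ exists and $\lim_{t\to0}\lambda(t)\theta\lambda(t)^{-1}=0$.
\end{definition}

After a change of basis, we may assume that the standard basis of $F^N$ is homogeneous. Contractibility then means that there are $g\in C(F)$ and $\mu\in\Z^N$ such that
\begin{equation}
\label{eq:contr}
g^{-1}w\ \text{has only $\mu$-weights}\ \geq0,\qquad g^{-1}\theta g\ \text{has only $\mu$-weights}\ >0.
\end{equation}
These are finitely many rational linear inequalities on $\mu$, so we may equally allow $\mu\in\R^N$. For fixed $\mu$, condition \eqref{eq:contr} defines a closed subscheme of $C$.

\begin{lemma}
\label{lem:data}
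The stack $[W/G]$ is $\Theta$-tame at $p$ if and only if all test data for $W$ over algebraically closed fields of characteristic $p$ are contractible. Over such a field, a datum is contractible if and only if the closure of the $C$-orbit of $(w,\theta)$ meets $V\times\{0\}$.
\end{lemma}

\begin{proof}
A morphism $BI\to[W/G]$ is a representation of $I$ on $\Omega^N$ together with a fixed point $w\in W(\Omega)$. The action of $\Delta$ is a grading. The action of $\Z/p\Z$ is given by a generator $1+\theta$, and that of $\alpha_p$ by a generator $\theta$ of its Lie algebra. Thus these morphisms correspond to test data.

By the Rees construction, an extension to $\Theta\times BI$ is an $I$-stable decreasing filtration of $\Omega^N$ such that $w\in\Fil^0V_\Omega$. The representation over $0$ is the associated graded one, and $U$ acts trivially on it if and only if $\theta\Fil^c\subseteq\Fil^{c+1}$ for all $c$. A filtration is $\Delta$-stable if and only if it is split by a cocharacter of $C$. This proves the first assertion. The second is the Hilbert--Mumford criterion, in the form of \cite[Theorem~1.4]{Kempf}.
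\end{proof}

\begin{remark}
\label{rem:known}
Linearly reductive group schemes contain neither $\Z/p\Z$ nor $\alpha_p$. In characteristic $p$, all stabilizers of a stack with a good moduli space are linearly reductive \cite{AHR}, so such a stack is $\Theta$-tame for a trivial reason.

On the other hand, suppose that $w$ has closed orbit and finite stabilizer. A cocharacter along which $w$ has a limit fixes that limit, and is therefore trivial. So $(w,\theta)$ is contractible only if $\theta=0$. A finite group scheme containing neither $\Z/p\Z$ nor $\alpha_p$ is linearly reductive \cite[IV, \S3]{DG}. Hence, for stacks with finite inertia as in Theorem~\ref{thm:main}, $\Theta$-tameness is tameness in the sense of \cite{AOV}.
\end{remark}


\subsection{Valuations on representations}

Let $K$ be a field with a discrete valuation $v$ and valuation ring $\cO_K$. We normalize $v$ by $v(K^*)=\Z$, and rescale it freely when passing to a finite extension. The valuation of a vector or of a matrix is the minimum of the valuations of its coordinates. For $g\in G(K)$ and $r\in\R^N$, we define a function on $V_K$ by
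$$
y_{g,r}\Big(g\sum_jc_jf_j\Big)=\min_j\big(v(c_j)+\langle\chi_j,r\rangle\big).
$$
We use the same notation for all representations, in particular for $K^N$ and $\Mat_N(K)$. For instance, $y_{1,r}(A)=\min_{i,j}(v(A_{ij})+r_i-r_j)$. If $r$ is rational and $\pi^r$ denotes the diagonal matrix with entries $\pi^{r_i}$, then $y_{g,r}(w)=v(\pi^rg^{-1}w)$.

The function $y_{g,r}$ on $K^N$ determines it on every $V_K$. Indeed, the construction commutes with direct sums, tensor products, duals, saturated subrepresentations and torsion-free quotients. Every $V$ is obtained from the standard representation by these operations, as one sees from the coaction $V\to V\otimes\Z[G]$.

Assume that $K$ is complete, and let $\cB(K)$ be the set of the functions $y_{g,r}$. This is the extended building of $G$. We use the following classical facts \cite[\S\S1--2]{BT84}, \cite[\S\S2.5 and~3.2]{BT72}.

\begin{enumerate}
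\item[(B1)] Every valuation on the vector space $K^N$ belongs to $\cB(K)$, and any two of them can be written with the same $g$. Comparing with $y_{1,0}$, we see that each one can be written with $g\in G(\cO_K)$.
\item[(B2)] $\cB(K)$ is a complete CAT(0) space, whose geodesics are the segments in the variable $r$. A finite group of isometries has a fixed point in each non-empty closed convex subset that it preserves.
\end{enumerate}

For $w\in V(K)$, the set
$$
\cC_K(w)=\{y\in\cB(K)\mid y(w)\geq0\}
$$
is closed and convex. If $C\subseteq G$ is the group of a grading for which the standard basis is homogeneous, we write $\cB_C(K)$ for the set of the $y_{g,r}$ with $g\in C(K)$. It is a product of buildings, so (B1), (B2) and Lemma~\ref{lem:tame} below apply to it as well.

\begin{lemma}
\label{lem:lp}
There is an integer $n_0$, depending only on $N$ and $V$, with the following property. Let $u\in V(K)$ and $A\in\Mat_N(K)$, and assume that the set $\{r\in\R^N\mid y_{1,r}(u)\geq0\}$ is non-empty. Then it meets $\frac1{n_0}\Z^N$. If $y_{1,r}(A)$ is bounded above on this set, then its supremum is attained in $\frac1{n_0}\Z^N$, and so belongs to $\frac1{n_0}\Z$.
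\end{lemma}

\begin{proof}
This set, and the set of pairs $(r,s)$ with $y_{1,r}(u)\geq0$ and $y_{1,r}(A)\geq s$, are polyhedra. They are defined by inequalities with integral constant terms, whose linear parts belong to a fixed finite set. A linear form which is bounded above on a polyhedron attains its maximum on a minimal face. A minimal face is an affine subspace obtained by turning some of the inequalities into equalities. We conclude by Cramer's rule.
\end{proof}

\begin{lemma}
\label{lem:root}
Let $R$ be a discrete valuation ring over $S$, let $\widehat K$ be the completion of its fraction field $K$, and let $w\in W(K)$. The following are equivalent:
\begin{enumerate}
\item[$(i)$] the corresponding point of $[W/G]$ extends to $\sqrt[n]{\Spec R}$ for some $n$;
\item[$(ii)$] $y_{g,r}(w)\geq0$ for some $g\in G(K)$ and $r\in\Q^N$;
\item[$(iii)$] $\cC_{\widehat K}(w)\neq\emptyset$.
\end{enumerate}
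In this case one can take $n=n_0$.
\end{lemma}

\begin{proof}
Put $R_n=R[\pi^{1/n}]$. A vector bundle on $\sqrt[n]{\Spec R}$ is a $\Z/n\Z$-graded finite projective $R_n$-module, so it has a homogeneous basis. Multiplying the basis vectors by powers of $\pi^{1/n}$, we get a basis of its restriction to $\Spec K$. Hence $(i)$ implies that $\pi^rg^{-1}w\in W(R_n)$ for some $g\in G(K)$ and $r\in\frac1n\Z^N$, which is $(ii)$. Clearly $(ii)$ implies $(iii)$.

Assume $(iii)$ and put $n=n_0$. By Lemma~\ref{lem:lp} we have $y_{g,r}(w)\geq0$ with $g\in G(\widehat K)$ and $r\in\frac1n\Z^N$. This condition is open in $g$, so we may take $g\in G(K)$. Then $\pi^rg^{-1}w$ is an $R_n$-point of $V$, hence of the closed subscheme $W$. It is equivariant for the homomorphism $\mu_n\to G$ given by $nr$, and it yields the extension.
\end{proof}


\subsection{Tame descent}

In this subsection $K$ is complete and $L/K$ is a finite extension. We say that $y\in\cB(L)$ \emph{descends} if $y=y_{g,r}$ for some $g\in G(K)$. A $K$-linear operator on $L$ acts on vectors and matrices coordinatewise.

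\begin{lemma}
\label{lem:descends}
Let $y\in\cB(L)$. Assume that there are finitely many $b_i\in L$ and $K$-linear maps $\phi_i:L\to K$, with $\sum b_i\phi_i=\mathrm{id}_L$, such that $y(b_i\phi_i(\xi))\geq y(\xi)$ for all $\xi\in L^N$. Then $y$ descends.
\end{lemma}

\begin{proof}
By (B1), the restriction of $y$ to $K^N$ is given by a pair $(g,r)$ with $g\in G(K)$. Let $y'=y_{g,r}\in\cB(L)$. The ultrametric inequality gives $y\geq y'$. Conversely, $y$ and $y'$ agree on multiples of vectors of $K^N$, so
$y'(\xi)\geq\min_iy'(b_i\phi_i(\xi))=\min_iy(b_i\phi_i(\xi))\geq y(\xi)$.
\end{proof}

The next statement is the case of $\GL_N$ of a theorem of Rousseau (see \cite{Prasad}).

\begin{lemma}
\label{lem:tame}
Assume that $L/K$ is Galois and tamely ramified. Then every non-empty closed convex Galois-stable subset of $\cB(L)$ contains a point which descends.
\end{lemma}

\begin{proof}
By (B2) it contains a Galois-fixed point $y$. Write $L=K_1(\varpi)$, where $K_1/K$ is unramified and $\varpi^e$ is a uniformizer of $K_1$, with $e$ invertible in $\cO_K$. Let $(u_a)$ and $(u_a^*)$ be bases of $\cO_{K_1}$ over $\cO_K$ which are dual for the trace. The elements $b=u_a\varpi^j$ and $b^*=e^{-1}u_a^*\varpi^{-j}$, for $0\leq j<e$, form dual bases of $L/K$, and $v(b)+v(b^*)\geq0$. Since $y$ is Galois-fixed, Lemma~\ref{lem:descends} applies to the maps $c\mapsto\mathrm{Tr}_{L/K}(b^*c)$.
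\end{proof}


\section{Contractions over imperfect fields}
\label{sec:rational}

We keep the notation of subsection~\ref{sub:tame}. The aim of this section is the following result.

\begin{theorem}
\label{thm:rational}
Assume that $[W/G]$ is $\Theta$-tame at $p$. Then every test datum for $W$ over a field $F$ of characteristic $p$ is contractible over $F$.
\end{theorem}

Its proof rests on two lemmas. The first one is a case of the separable descent of instability, due to Kempf, Rousseau and Hesselink \cite{Kempf,Hesselink}. We include the short argument.

\begin{lemma}
\label{lem:sep}
Let $F'/F$ be a separable extension, not necessarily algebraic. A test datum over $F$ which is contractible over $F'$ is contractible over $F$.
\end{lemma}

\begin{proof}
An $F$-scheme of finite type with an $F'$-point has a non-empty smooth subscheme, hence a point over a finite separable extension. Applying this to the scheme defined by \eqref{eq:contr}, we may assume that $F'/F$ is finite Galois. The set of $y\in\cB_C(F'(\!(t)\!))$ with $y(w)\geq0$ and $y(\theta)\geq1$ is non-empty, closed, convex and Galois-stable. By Lemma~\ref{lem:tame} and (B1), it contains a point $y_{g,r}$ with $g\in C(F[\![t]\!])$. Let $\bar g\in C(F)$ be the reduction of $g$. The non-zero coordinates of $\bar g^{-1}w$ and $\bar g^{-1}\theta\bar g$ are the reductions of the coordinates of valuation $0$ of $g^{-1}w$ and $g^{-1}\theta g$. Hence $(\bar g,r)$ satisfies \eqref{eq:contr}.
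\end{proof}

The second lemma concerns leading terms. Let $K$ be a discretely valued field with uniformizer $\pi$ and residue field $k$, such that $\cO_K$ is an $S$-algebra. Fix a grading of $K^N$ by $M$, possibly trivial, for which the standard basis is homogeneous. Let $u\in W(K)$ be of degree $0$, let $A\neq0$ be a homogeneous matrix, and let $r\in\frac1n\Z^N$ satisfy $y_{1,r}(u)\geq0$. Put
$$
h=\pi^r,\qquad s=y_{1,r}(A).
$$
The \emph{leading terms} $\bar u\in W(k)$ and $\bar A\in\Mat_N(k)$ are the reductions of $hu$ and $\pi^{-s}hAh^{-1}$ modulo $\pi^{1/n}$. We refine the grading of $k^N$ to a grading by $M\times(\frac1n\Z/\Z)$, giving the $i$-th basis vector the second degree $r_i$. Since $v(K^*)=\Z$, the vector $\bar u$ has degree $0$, and $\bar A$ is homogeneous, of second degree $s$.

We shall use twice the following observation. Put $A'=hAh^{-1}$. If $s\geq0$, if $\det(1+A)$ is a unit and if $v\big((1+A')hu-hu\big)>s$, then
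\begin{equation}
\label{eq:symbol}
(1+\bar A)\bar u=\bar u\quad\text{if }s=0,\qquad\qquad \bar A\cdot\bar u=0\quad\text{if }s>0.
\end{equation}
The first case is clear. In the second, $(1+A')hu-hu-A'\cdot hu$ has valuation at least $2s>s$.

\begin{lemma}
\label{lem:improve}
Assume that $(\bar u,\bar A)$, with the refined grading, is a test datum which is contractible over $k$. Then there are $P\in C(K)$ and $\mu\in\Z^N$, with $hPh^{-1}\in G(\cO_K)$, which have the following property. For every matrix $A_1$ such that $y_{1,r}(A_1-P^{-1}AP)>s$, and for all sufficiently small $\varepsilon>0$,
$$
y_{1,r+\varepsilon\mu}(P^{-1}u)\geq0\qquad\text{and}\qquad y_{1,r+\varepsilon\mu}(A_1)>s.
$$
\end{lemma}

\begin{proof}
Choose $(\bar Q,\mu)$ satisfying \eqref{eq:contr} for $(\bar u,\bar A)$. The matrix $\bar Q$ is block diagonal for the refined grading, and we lift it block by block to $Q\in G(\cO_K)$. Since $r_i-r_j\in\Z$ within a block, $P=h^{-1}Qh$ belongs to $C(K)$. The leading terms of $P^{-1}u$ and $A_1$ are $\bar Q^{-1}\bar u$ and $\bar Q^{-1}\bar A\bar Q$. So the coordinates of $P^{-1}u$ which contribute the value $0$ to $y_{1,r}$ have $\mu$-weight $\geq0$, and the entries of $A_1$ which contribute the value $s$ have $\mu$-weight $>0$. All the other coordinates satisfy strict inequalities, which persist for small $\varepsilon$.
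\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
We may assume that $\theta\neq0$ and that the standard basis is homogeneous.

We first reduce to the case where $[F:F^p]$ is finite. The datum is defined over a finitely generated subfield $F_0\subseteq F$. Let $Z\subseteq V_{F_0}$ be the schematic closure of the orbit of $w$, so that $Z_F\subseteq W_F$. A test datum for $Z$ over an algebraically closed field $\Omega$ becomes a test datum for $W$ over an algebraically closed common extension of $\Omega$ and $F$ over $F_0$. It is contractible over that field, hence over $\Omega$ by Lemma~\ref{lem:sep}. So we may replace $(S,W,F)$ by $(F_0,Z,F_0)$.

We now argue by induction on $d$, for all fields $F$ over $S$ with $[F:F^p]=p^d$ and for all grading groups. The case $d=0$ follows from Lemmas~\ref{lem:data} and~\ref{lem:sep}. Let $d>0$, and let $t_1,\dots,t_d$ be a $p$-basis of $F$. We trade $t_1$ for a uniformizer, a device akin to the residual perfections of \cite{Borger}. The field $k=F(t_1^{1/p^\infty})$ has the $p$-basis $t_2,\dots,t_d$. As $F$ is formally \'etale over $\mathbf{F}_p(t_1,\dots,t_d)$ \cite[\S26]{Matsumura}, there is a homomorphism
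$$
\iota:F\longrightarrow k[\![z]\!],\qquad \iota(t_1)=t_1+z,\qquad\iota(t_i)=t_i\quad(i\geq2),
$$
which lifts the inclusion $F\subseteq k$. Put $K=k(\!(z)\!)$. Since $t_1\in K^p$, the $\iota(t_i)$ form a $p$-basis of $K$. Hence $\iota$ makes $K$ a separable extension of $F$. We view the datum over $K$, and $\cO_K$ as an $S$-algebra, through $\iota$. By Lemma~\ref{lem:sep} it suffices to contract the datum over $K$.

Consider
$$
s=\sup\{y(\theta)\mid y\in\cB_C(K),\ y(w)\geq0\}.
$$
The point $y_{1,0}$ shows that $s\geq0$. We claim that $s=+\infty$. Otherwise, by Lemma~\ref{lem:lp}, the supremum is attained at some $y_{g,r}$ with $g\in C(K)$ and $r$ rational. Let $(\bar u,\bar A)$ be the leading terms of $u=g^{-1}w$ and $A=g^{-1}\theta g$. We have $\bar A^p=0$. In case (b) of Definition~\ref{def:datum} we have $\bar A\cdot\bar u=0$, and in case (a) we have \eqref{eq:symbol}. Thus $(\bar u,\bar A)$ is a test datum over $k$, and by induction it is contractible over $k$. Lemma~\ref{lem:improve}, applied with $A_1=P^{-1}AP$, shows that the point $y_{gP,r+\varepsilon\mu}$ contradicts the definition of $s$. This proves the claim.

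By (B1), there are therefore $g_m\in C(\cO_K)$ and $r_m\in\R^N$, for all integers $m\geq1$, such that $y_{g_m,r_m}(w)\geq0$ and $y_{g_m,r_m}(\theta)\geq m$. The coordinates of $(g_m^{-1}w,\,g_m^{-1}\theta g_m)$ lie in $\cO_K$. After passing to a subsequence, the valuation of each coordinate either is bounded or tends to infinity. Let $J$ be the set of coordinates of the first kind, and let $c$ be a common bound.

The vanishing of the coordinates outside $J$ defines a closed subscheme of $C_{\cO_K}$ which has points modulo every power of $z$. By Greenberg's theorem \cite{Greenberg}, it has a point $g\in C(\cO_K)$. On the other hand, let $\chi$ and $\beta$ run through the weights of the coordinates in $J$ which belong to $w$ and to $\theta$ respectively. The rational polyhedron
$$
\{(r,m)\in\R^N\times\R\mid\langle\chi,r\rangle\geq-c,\ \ \langle\beta,r\rangle\geq m-c\}
$$
contains the points $(r_m,m)$, so it contains a rational half-line along which $m$ increases. The direction of this half-line gives $\mu\in\Z^N$ with $\langle\chi,\mu\rangle\geq0$ and $\langle\beta,\mu\rangle>0$. The pair $(g,\mu)$ satisfies \eqref{eq:contr}.
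\end{proof}

\begin{remark}
Each step of the induction enlarges the grading group. This is why test groups must be allowed a diagonalizable part which is neither reduced nor cyclic.
\end{remark}


\section{The root stack criterion}
\label{sec:main}

\subsection{Extensions of degree $p$}

\begin{proposition}
\label{prop:wild}
Assume that $[W/G]$ is $\Theta$-tame at $p$. Let $K$ be a complete discretely valued field of residue characteristic $p$, such that $\cO_K$ is an $S$-algebra, and let $w\in W(K)$. Let $L/K$ be an extension of degree $p$ which is either purely inseparable, or Galois with trivial action on the residue field. If $\cC_L(w)$ is non-empty, then so is $\cC_K(w)$.
\end{proposition}

\begin{proof}
We normalize $v$ by $v(L^*)=\Z$. Since $K$ is complete, either the ramification index or the residue degree of $L/K$ is $p$. Let $a\in L$ be a uniformizer in the first case, and a unit which generates the residue extension in the second. Then
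$$
v\Big(\sum_{j=0}^{p-1}c_ja^j\Big)=\min_jv(c_ja^j)\qquad\text{for all }c_j\in K.
$$
If $L/K$ is Galois, let $\sigma$ generate its group and put $T=\sigma-1$. Otherwise let $T$ be the $K$-derivation of $L$ such that $Ta=a$; it satisfies $T^p=T$. Put $\tau=v(Ta/a)$. In the inseparable case $\tau=0$. In the Galois case $\tau>0$, because $\sigma(a)/a$ has norm $1$ and so reduces to a $p$-th root of unity. In both cases
\begin{equation}
\label{eq:euler}
T(a^j)=(j+\epsilon_j)\,\frac{Ta}{a}\,a^j\quad\text{with }v(\epsilon_j)>0,\qquad\text{hence}\qquad v(Tc)\geq v(c)+\tau\quad(c\in L).
\end{equation}
For $g\in G(L)$, put $A_g=g^{-1}T(g)$. If $c$ is a column vector or a matrix, then
\begin{equation}
\label{eq:leibniz}
T(gc)=g\,(A_gc+Tc+A_gTc),
\end{equation}
where the last term is to be omitted in the inseparable case.

\medskip
\emph{Step 1: if $y_{1,r}(A_g)\geq\tau$, then $y=y_{g,r}$ descends.} By \eqref{eq:euler} and \eqref{eq:leibniz}, the operator $\partial=(a/Ta)\,T$ satisfies $y(\partial\xi)\geq y(\xi)$ for all $\xi\in L^N$. By \eqref{eq:euler}, the matrix $(\partial^i(a^j)/a^j)_{0\leq i,j<p}$ has entries in $\cO_L$ and reduces to the Vandermonde matrix $(j^i)$. So it is invertible over $\cO_L$. It follows that each projection of $L=\bigoplus_jKa^j$ onto a summand is of the form $\sum_ic_i\partial^i$ with $c_i\in\cO_L$. These projections do not decrease $y$, and Lemma~\ref{lem:descends} applies.

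\medskip
We may therefore assume that $y_{1,r}(A_g)<\tau$ for all pairs $(g,r)$ with $y_{g,r}(w)\geq0$, and look for a contradiction. By Lemma~\ref{lem:lp}, we can choose such a pair, with $r$ rational, for which
$$
s=y_{1,r}(A_g)
$$
is maximal. We have $s<\tau$. In the Galois case we also have $s\geq0$. Indeed, by (B2) the set $\cC_L(w)$ contains a point $y_{g',r'}$ fixed by $\sigma$. The operator $T$ does not decrease this valuation, and applying it to the columns of $g'$ we get $y_{1,r'}(A_{g'})\geq0$.

Put $u=g^{-1}w$ and $A=A_g$. We form $h$, $A'=hAh^{-1}$ and the leading terms $(\bar u,\bar A)$ as in section~\ref{sec:rational}, over the field $L$ and with $M$ trivial.

\medskip
\emph{Step 2: $(\bar u,\bar A)$ is a test datum.} Since $h$ acts diagonally on $V$, \eqref{eq:euler} gives $v(h\,Tu)\geq\tau>s$. We now use the fact that $w=gu$ is defined over $K$. In the Galois case $\sigma(g)=g(1+A)$, so $\det(1+A)$ is a unit and $(1+A)(u+Tu)=u$. Thus
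$$
(1+A')hu-hu=-(1+A')\,h\,Tu
$$
has valuation $>s$, and \eqref{eq:symbol} holds. In the inseparable case $A\cdot u+Tu=0$, so $v(A'\cdot hu)>s$ and $\bar A\cdot\bar u=0$.

It remains to show that $\bar A^p=0$. Write $y=y_{g,r}$, and let $c\in L^N$ be non-zero. By \eqref{eq:leibniz} we have $y(T(gc)-gAc)>y(gc)+s$. Thus $T$ raises $y$ by at least $s$, and by iteration
$$
y\big(T^p(gc)-gA^pc\big)>y(gc)+ps.
$$
So it suffices to check that $T^p$ raises $y$ by more than $ps$. In the inseparable case this holds because $T^p=T$ and $s<0$. In the Galois case $(1+T)^p=1$, that is,
$$
T^p=-\sum_{0<i<p}\binom pi T^i,
$$
so $T^p$ raises $y$ by at least $v(p)+s$. There is nothing more to prove if $p=0$ in $K$. Otherwise we evaluate this identity at $a$. The right side has valuation exactly $v(p)+\tau+v(a)$, and the left side has valuation at least $p\tau+v(a)$. Hence $v(p)\geq(p-1)\tau>(p-1)s$, as required.

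\medskip
\emph{Step 3: a better pair.} By Theorem~\ref{thm:rational}, the datum $(\bar u,\bar A)$ is contractible over the residue field of $L$. Let $P$ and $\mu$ be given by Lemma~\ref{lem:improve}. We have $y_{1,r}(P^{\pm1})\geq0$, hence $y_{1,r}(TP)\geq\tau$ by \eqref{eq:euler}. By \eqref{eq:leibniz},
$$
A_{gP}-P^{-1}AP=P^{-1}(TP+A\,TP),
$$
the last term being present only when $\tau>0$. So $y_{1,r}(A_{gP}-P^{-1}AP)>s$. For small $\varepsilon>0$, Lemma~\ref{lem:improve} now gives $y_{gP,r+\varepsilon\mu}(w)\geq0$ and $y_{1,r+\varepsilon\mu}(A_{gP})>s$. This contradicts the maximality of $s$.
\end{proof}

\begin{corollary}
\label{cor:quotient}
Assume that $[W/G]$ is $\Theta$-tame at $p$. Let $R$ be a discrete valuation ring over $S$ of residue characteristic $p$, and let $w\in W(K)$. If the closure in $W_R$ of the orbit of $w$ meets the closed fiber, then $w$ extends to a morphism $\sqrt[n_0]{\Spec R}\to[W/G]$.
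\end{corollary}

\begin{proof}
Schematic closures commute with flat base change, so by Lemma~\ref{lem:root} we may assume that $R$ is complete. We have to show that $\cC_K(w)\neq\emptyset$.

We first recall why this holds over a finite extension. The closure $Z$ of the orbit is an integral affine scheme of finite type over $R$. Choose a non-zero function $f$ on $Z$ such that the locus $\pi f\neq0$ lies in the orbit, and a closed point $z$ of the closed fiber. The punctured spectrum of $\cO_{Z,z}$ is Jacobson, so $\cO_{Z,z}$ has a one-dimensional integral quotient in which $\pi f\neq0$. This quotient is finite over $R$, because it is so modulo $\pi$ and $R$ is complete. Hence there are a finite extension $L/K$ and $g\in G(L)$ with $g^{-1}w\in W(\cO_L)$. We may take $L/K$ normal, and then $\cC_L(w)\neq\emptyset$.

Let $K_s$ be the separable closure of $K$ in $L$, and let $K_t\subseteq K_s$ be the fixed field of the wild inertia group, which is a $p$-group. Then $L/K_t$ is a tower of extensions as in Proposition~\ref{prop:wild}, so $\cC_{K_t}(w)\neq\emptyset$. We conclude by Lemma~\ref{lem:tame}.
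\end{proof}

\begin{remark}
The order $n_0$ of the root depends only on $N$ and $V$, and not on $R$, $p$ or $w$. In residue characteristic $0$ we have $L=K_t$, and the proof needs no tameness assumption.
\end{remark}


\subsection{Proof of Theorem~\ref{thm:main}}

Clearly $(i)$ implies $(ii)$.

\begin{proof}[Proof of $(iii)\Rightarrow(i)$]
Let $x$ be a $K$-point of $\cX$ over an $R$-point of $X$, and let $R^h$ be the henselization of $R$. We claim that $\cX_{R^h}$ is the quotient of an affine scheme by some $\GL_N$. By assumption, there is a finite \'etale Galois extension $R'$ of $R^h$ and a vector bundle $\mathcal{E}'$ on $\cX_{R'}$ whose frame bundle is an affine scheme. Let $\mathcal{E}$ be its direct image on $\cX_{R^h}$. Then $\mathcal{E}_{R'}=\mathcal{E}'\oplus\mathcal{E}''$ for some $\mathcal{E}''$. The fiber product of the frame bundles of $\mathcal{E}'$ and $\mathcal{E}''$ is affine, and so is the quotient of $\GL_N$ by a Levi subgroup. Hence the frame bundle of $\mathcal{E}_{R'}$ is affine, and by descent so is that of $\mathcal{E}$. This proves the claim.

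Thus $\cX_{R^h}=[W/G]$ as in subsection~\ref{sub:tame}, with $S=R^h$. This stack is $\Theta$-tame at $p$. Since adequate moduli spaces are universally closed \cite[Theorem~5.3.1]{Alper14}, the closure of $x$ meets the closed fiber. By Corollary~\ref{cor:quotient}, the point $x$ extends to $\sqrt[n]{\Spec R^h}$ for some $n$. This extension, together with its identification with $x$ at the generic point, is defined over a discrete valuation ring $R_1$ which is \'etale over $R$, with the same residue field. The stacks $\sqrt[n]{\Spec R_1}$ and $\Spec K$ form an elementary Nisnevich cover of $\sqrt[n]{\Spec R}$, so the two morphisms glue.
\end{proof}

\begin{proof}[Proof of $(ii)\Rightarrow(iii)$]
Let $f:BI\to\cX$ be given, with $I$ a test group over $\Omega$. Condition $(ii)$ is preserved by base change on $X$, so we may assume that $X=\Spec S$ and $\cX=[W/G]$. Let $(w,\theta)$ be the test datum of $f$, with grading $\Omega^N=\bigoplus_{m\in M}E_m$.

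Write $M=\bigoplus_{i=1}^d\Z/n_i\Z$, so that $\Delta\subseteq\gm^d$. Let $I$ act on $\mathbf{A}^1\times\gm^d$, with coordinates $x,z_1,\dots,z_d$, as follows. The subgroup $U$ translates $x$. The subgroup $\Delta$ translates $\gm^d$, and scales $x$ by the character through which it acts on $U$. This action is free. Let $L=\Omega(x,z_1,\dots,z_d)$, let $v$ be the order of vanishing along $x=\infty$, and let $l=\Omega(z_1,\dots,z_d)$ be the residue field. Let $K$ be the field of invariants of $I$, and let $R=K\cap\cO_L$.

The $I$-torsor $\Spec L\to\Spec K$ defines a $K$-point of $BI$, hence of $\cX$. Its image in $X$ factors through $\Spec\Omega$, so it extends to $R$. The vector bundle attached to this point is the $K$-vector space of $I$-equivariant elements of $L^N$. By $(ii)$ and Lemma~\ref{lem:root}, there are a matrix $e\in G(L)$ with equivariant columns $e_1,\dots,e_N$ and a vector $\rho\in\Q^N$ such that $y=y_{e,\rho}$ satisfies $y(w)\geq0$. For $c\in\Q$, put
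$$
\Fil^c=\text{image of }\{\xi\in\cO_L^N\mid y(\xi)\geq c\}\text{ in }l^N.
$$
We check three properties of this filtration.

First, $w\in\Fil^0V_l$. Indeed, by (B1) we can write $y=y_{g,\mu}$ over the completion of $L$, with $g\in G(\widehat{\cO}_L)$ and $\mu\in\Q^N$. Then $\Fil^c$ is spanned by the columns of the reduction $\bar g$ for which $\mu_i\geq c$. Since $w$ is integral and $y(w)\geq0$, the vector $\bar g^{-1}w$ has only $\mu$-weights $\geq0$.

Secondly, $\theta\Fil^c\subseteq\Fil^{c+1}$. Let $\sigma$ be the substitution $x\mapsto x+1$, and consider the operator on $L^N$
$$
\nabla=(1+\theta)^{-1}\sigma-1\quad\text{if }U=\Z/p\Z,\qquad\qquad\nabla=\frac{d}{dx}-\theta\quad\text{if }U=\alpha_p.
$$
It kills the equivariant vectors $e_i$. So for $b\in L$, the vector $\nabla(be_i)$ is $(\sigma b-b)e_i$ or $(db/dx)e_i$. Both $\sigma-1$ and $d/dx$ raise $v$ by at least $1$, hence $y(\nabla\xi)\geq y(\xi)+1$. Moreover $\nabla$ preserves $\cO_L^N$, and induces on $l^N$ the nilpotent operator $(1+\theta)^{-1}-1$ or $-\theta$. In both cases $\theta$ is a polynomial without constant term in this operator, whence the assertion.

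Thirdly, the filtration is graded. The action of $\Delta$ grades $L$ and $l$ by $M$. The monomials $\prod z_i^{m_i}$ with $0\leq m_i<n_i$ form a homogeneous basis of $L$ over $L^\Delta$, and they remain linearly independent over the residue field $\Omega(z_1^{n_1},\dots,z_d^{n_d})$ of $L^\Delta$. So the valuation of an element of $L$ is the minimum of the valuations of its homogeneous components. Give $L_m\otimes E_{m'}$ the degree $m'-m$. The $e_i$ have degree $0$, so the same property holds for $y$. Hence each $\Fil^c$ is a graded subspace of $l^N$.

Finally we specialize the filtration to $\Omega$. Let $\Lambda\subseteq l$ be the ring of the lexicographic monomial valuation, with value group $\Z^d$ and residue field $\Omega$. The images of the $\Fil^c\cap\Lambda^N$ in $\Omega^N$ form the limit of our filtration in the flag variety. The first two properties are closed conditions, so they hold for the limit. The ring $\Lambda$ is graded, and its homogeneous elements of non-zero degree lie in its maximal ideal. So the limit filtration is $\Delta$-stable. After clearing denominators, it is split by a cocharacter of $C$, which contracts the datum.
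\end{proof}


\section{Applications}
\label{sec:appl}

\subsection{Gerbes and smooth stabilizers}

Recall that $p$ is a \emph{torsion prime} of a connected reductive group if the complex group with the same root datum has $p$-torsion in its integral cohomology. We use two classical facts. If $p$ is a torsion prime, then the complex group has an elementary abelian $p$-subgroup which lies in no torus \cite{Borel}. If it is not, then by a theorem of Grothendieck every torsor under the split group, over any field, is trivialized by an extension of degree prime to $p$ \cite[\S1]{Totaro}.

\begin{proposition}
\label{prop:BH}
Let $H$ be a smooth affine group over an algebraically closed field $\Omega$ of characteristic $p$, with $H^0$ reductive. Then $BH$ is $\Theta$-tame at $p$ if and only if
\begin{equation}
\label{eq:good}
p\text{ does not divide the order of }\pi_0(H)\text{, and }p\text{ is not a torsion prime of }H^0.
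\end{equation}
\end{proposition}

\begin{proof}
Embed $H$ in $G=\GL_N$, so that $BH=[W/G]$ with $W=G/H$ affine.

Assume \eqref{eq:good}. Let $K$ be the fraction field of a complete discrete valuation ring over $\Omega$, and let $w\in W(K)$. The corresponding $H$-torsor is trivialized by an extension of degree prime to $p$: we first trivialize the induced $\pi_0(H)$-torsor, and then apply Grothendieck's theorem. Such an extension is tamely ramified, and so is its Galois closure $L$. Over $L$, the point $w$ is conjugate to the base point of $W$, so $\cC_L(w)\neq\emptyset$. By Lemmas~\ref{lem:tame} and~\ref{lem:root}, the stack $BH$ satisfies the root stack criterion. It is $\Theta$-tame by Theorem~\ref{thm:main}.

Assume that \eqref{eq:good} fails. Following Steinberg \cite{Steinberg}, we find a finite diagonalizable $\Delta\subseteq H$ whose centralizer $Z$ has a component of order $p$. If $p$ divides the order of $\pi_0(H)$, take $\Delta=1$. Otherwise choose, in the complex group, a minimal elementary abelian $p$-subgroup $\Gamma\times\langle\gamma\rangle$ which lies in no torus. Then $\Gamma$ lies in a maximal torus. The element $\gamma$ is not in the identity component of the centralizer of $\Gamma$, because all maximal tori of that component contain $\Gamma$. The character group $M$ of $\Gamma$ is a quotient of the character lattice, so it defines a subgroup scheme $\Delta$ of a maximal torus of $H^0$. In every characteristic, the centralizer of this subgroup in $H^0$ is smooth, with reductive identity component. Its component group is the quotient of the pointwise stabilizer of $\Delta$ in the Weyl group by the subgroup generated by the reflections in the roots which vanish in $M$. This depends only on $M$ and on the root datum, so $\pi_0(Z)$ has an element of order $p$.

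The corresponding component of $Z$ contains an element normalizing a Borel pair of $Z^0$. Its unipotent part $u$ lies in the same component, and $u^p$ is a unipotent element of a torus, so $u^p=1$. We obtain a test group $I=\langle u\rangle\times\Delta\subseteq H$. Suppose that $BI\to BH$ is contractible. Over a connected \'etale neighborhood of $0\in\mathbf{A}^1$, a contraction gives a family of homomorphisms $\rho_t:I\to H$, conjugate to the inclusion away from $0$, with $\rho_0(u)=1$. By the rigidity of homomorphisms from diagonalizable groups to smooth affine groups \cite[Exp.~XI, \S5]{SGA3}, we may assume that $\rho_t$ is constant on $\Delta$. Then $\rho_t(u)$ lies in the identity component of the centralizer of $\rho_t(\Delta)$ for all $t$. This contradicts $u\notin Z^0$.
\end{proof}

\begin{corollary}
\label{cor:smooth}
Let $\cX\to X$ be as in Theorem~\ref{thm:main}, and assume that all stabilizers in characteristic $p$ are smooth. Then the root stack criterion holds at $p$ if and only if \eqref{eq:good} holds for the stabilizers of the closed points of all geometric fibers of characteristic $p$.

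In particular, a gerbe over $X$ under connected reductive groups satisfies the criterion at $p$ if and only if $p$ is not a torsion prime of any of its stabilizers in characteristic $p$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} we may work on a geometric fiber $[W/G]$. The stabilizer $H$ of a point with closed orbit has reductive identity component, because $G/H$ is affine. A contraction of a datum supported on a closed orbit takes place inside that orbit. Hence the condition is necessary, by Proposition~\ref{prop:BH}.

Conversely, let $(w,\theta)$ be a test datum, with test group $I$. By Kempf's theorem \cite[Theorem~3.4 and Corollary~3.5]{Kempf}, there is a cocharacter $\lambda$ of $G$ such that $\lim_{t\to0}\lambda(t)w$ has closed orbit, and such that the parabolic subgroup of $\lambda$ contains the geometric points of the stabilizer of $w$. As this stabilizer is smooth, $I$ preserves the filtration defined by $\lambda$. Replacing $\lambda$ by another splitting of this filtration does not change the orbit of the limit, so we may assume that $\lambda$ takes values in $C$. Then $(w,\theta)$ has a limit $(w_0,\theta_0)$ along $\lambda$, which is a test datum on a closed orbit. By Proposition~\ref{prop:BH} it is contractible. So the closure of the $C$-orbit of $(w,\theta)$ meets $V\times\{0\}$, and Lemma~\ref{lem:data} applies.

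Finally, a gerbe as in the statement is, \'etale locally on $X$, the classifying stack of a split reductive group. So it satisfies the assumptions of Theorem~\ref{thm:main}.
\end{proof}

It is not enough to assume that the stabilizers of the closed points are smooth.

\begin{example}
\label{ex:frob}
Let $\SL_2$ act on $\mathbf{A}^2_{\mathbf{F}_p}$ through the Frobenius twist of the standard representation, and let $\cX=[\mathbf{A}^2/\SL_2]$. This stack is smooth, and its moduli space is $\Spec\mathbf{F}_p$. Its only closed point has stabilizer $\SL_2$, just as for $B\SL_2$, which satisfies the criterion. The point $(1,0)$ is fixed by the lower triangular subgroup $\alpha_p$. The non-trivial cocharacters along which $(1,0)$ has a limit all define the upper triangular Borel subgroup, so none of them contracts this $\alpha_p$. Hence $\cX$ is not $\Theta$-tame.

Here is an explicit point which does not extend. Let $K=\mathbf{F}_p(\!(\pi)\!)$ and $w=(\pi^{-p},\pi)$. We have $w=\xi^{(p)}+\pi\eta^{(p)}$, where $\xi=(\pi^{-1},0)$, $\eta=(0,1)$, and the exponent raises the coordinates to the $p$-th power. Therefore $y(w)=\min(p\,y(\xi),\,1+p\,y(\eta))$ for all $y\in\cB(K)$. An extension to a root stack would give a point $y=y_{g,r}$ with $y(w)\geq0$ and $v(\det g)=r_1+r_2$. We would get
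$$
-1/p\leq y(\xi)+y(\eta)\leq v(\det(\xi,\eta))=-1,
$$
which is absurd.
\end{example}


\subsection{Representations of low height}

Let $H$ be a split connected reductive group over a noetherian ring $S$, with Lie algebra $\mathfrak{h}$. In this subsection $V$ denotes a representation of $H$ on a finite free $S$-module. Its \emph{height} $\hgt(V)$ is the maximum of $\sum_{\alpha>0}\langle\chi,\alpha^\vee\rangle$ over its weights $\chi$. For instance $\hgt(\mathfrak{h})=2c-2$, where $c$ is the largest Coxeter number of a simple factor of $H$.

\begin{corollary}
\label{cor:height}
Let $Y$ be a closed $H$-stable subscheme of $V$, or the semistable locus of a closed $H$-stable subscheme of $\mathbf{P}(V)$. Then $[Y/H]\to Y/\!\!/H$ satisfies the root stack criterion at every prime $p>\max(\hgt(V),\hgt(\mathfrak{h}))$.
\end{corollary}

\begin{proof}
In the projective case, we replace $H$ by $H\times\gm$ and $Y$ by the punctured cone over it. Locally on the quotient, this cone is closed in the sum of $V$ and a character, and the heights are unchanged. So we may assume that $Y$ is closed in $V$. For an embedding $H\subseteq\GL_N$, the scheme $\GL_N\times^HY$ is affine, and Theorem~\ref{thm:main} applies.

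Let $\rho:I\to H_\Omega$ be a homomorphism from a test group, and let $w\in Y(\Omega)$ be a fixed point. We may assume that $\rho$ is non-trivial on $U$. The prime $p$ is very good for $H$. By results of Seitz and McNinch \cite{Seitz,McNinch}, every element of order $p$ of $H(\Omega)$, and every element of $\mathfrak{h}_\Omega$ with vanishing $p$-th power, is the image of the standard upper triangular unipotent, respectively nilpotent, element under a homomorphism $\SL_2\to H_\Omega$ whose restriction $\lambda$ to the diagonal torus is an associated cocharacter. Such a cocharacter is conjugate to one with values in $\{0,1,2\}$ on the simple roots (see also \cite{Premet}). We apply this to the generator of $U$, or of its Lie algebra.

The weights of $\lambda$ on $V$ and on $\mathfrak{h}$ are bounded by the heights, hence by $p-1$. As representations of $\SL_2$, both are therefore direct sums of modules $\Sym^a(\Omega^2)$ with $a\leq p-1$. Let $\nu$ be the nilpotent operator given by the generator of $U$ minus the identity, or by the generator of its Lie algebra. On each summand $\nu$ has a single Jordan block, and its kernel is the highest weight line. Since $\nu w=0$, the limit of $\lambda(t)w$ exists. Inspecting each summand, we also find that the part of $\mathfrak{h}_\Omega$ of $\lambda$-weights $\geq i$ is
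$$
\sum_{j\geq\max(0,-i)}\ker(\nu^{j+1})\cap\im(\nu^{i+j}).
$$
The operator $\nu$ is homogeneous for $\Delta$, so these subspaces are $\Delta$-stable. Since the kernel of the adjoint representation is the center, $\rho(\Delta)$ is contained in the parabolic subgroup of $\lambda$. Moreover $\rho(U)$ lies in its unipotent radical. Hence the family $(\lambda(t)\rho\lambda(t)^{-1},\lambda(t)w)$ extends over $t=0$ and defines a contraction.
\end{proof}

\begin{example}
For $\SL_{n+1}$ acting on forms of degree $d\geq2$, the two heights are $dn$ and $2n$. Let $R$ be any discrete valuation ring of residue characteristic $p>dn$, and let $\Phi$ be a semistable form of degree $d$ over $K$. The quotient is projective, so Corollary~\ref{cor:height} applies to $\Phi$. It says that, after a linear change of variables \emph{defined over $K$}, there are rational numbers $b,r_0,\dots,r_n$ such that
$$
\pi^b\,\Phi(\pi^{r_0}x_0,\dots,\pi^{r_n}x_n)
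$$
has integral coefficients and semistable reduction. Thus a semistable model can be found by minimizing on the building over $K$ itself, as in residue characteristic $0$ \cite{SW}.

The inequality $p>dn$ cannot be replaced by $p\geq dn$. For $n=1$ and $d=p\geq3$, the stable form $x_0^p-x_0x_1^{p-1}$ has an automorphism of order $p$. By Remark~\ref{rem:known} and Theorem~\ref{thm:main}, the criterion fails at $p$.
\end{example}


\end{document}
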